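\documentclass[10pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand\dico{\mathbf{\Phi}}
\newcommand\other{\mathbf{\Psi}}
\newcommand\atom{\varphi}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\eps{\varepsilon}
\newcommand\manifold{\mathcal{D}}
\newcommand\Cost{\mathcal{C}_1}
\newcommand\sign{\operatorname{sign}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{corollary}[Theorem]{Corollary}
\newenvironment{Proof}{\noindent{\bf\underline{Proof:} }}{\hspace*{\fill}$\Box$\vskip1em}

\title{Basis Identification via $\ell_1$-Minimisation -\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article gives a short, self-contained proof of the theorem of Gribonval and Schnass that an incoherent basis of $\R^K$ is, with high probability, a local minimum of the $\ell_1$ dictionary learning criterion when the coefficients are Bernoulli-Gaussian. First, the costs of any two bases are compared by an elementary inequality, which makes tangent spaces and duality unnecessary. Then a single concentration bound, proved without covering arguments or moment calculations, controls both random quantities in this inequality. The original theorem follows with its explicit constants. The argument also removes the logarithm from the sufficient number of training samples, which becomes $N\approx CK$.
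\end{abstract}

\begin{IEEEkeywords}
$\ell_1$-minimisation, dictionary learning, dictionary identification, sparse representation, random matrices, symmetrisation, contraction principle.
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}

Sparse methods in signal processing need a dictionary that suits the data. When none is known, it can be learned from training signals, for instance by minimising the $\ell_1$-norm of their coefficients \cite{zipe01}. Such a criterion can identify the dictionary that generated the signals only if this dictionary is at least a local minimum.

Gribonval and Schnass \cite{grsc10} showed that this is the case for an incoherent basis of $\R^K$, given of the order of $K\log K$ samples with Bernoulli-Gaussian coefficients. They characterise local minima through the tangent space of a constraint manifold and translate the result, by duality, into a statement about polytopes. They then condition on the number of zeros in a row and estimate three separate quantities, using a cover of the sphere, an operator norm bound and four applications of Bernstein's inequality.

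Wu and Yu \cite{wuyu18} later found the exact coherence threshold. They too differentiate the cost along curves, control three sample averages separately, and need of the order of $K\log K$ samples. Wang, Wu and Yu \cite{wawuyu20} treated more general coefficient models. With a sandwich inequality for the cost, they also obtained an explicit region in which the generating basis minimises the expected cost. Overcomplete dictionaries are studied in \cite{gewawr11}, noise and outliers in \cite{grjeba15}, and global identifiability for a different, volume based criterion in \cite{huhu23}.

In this article we return to the theorem of \cite{grsc10} and prove it from two inequalities.

\noindent{\bf Main results.}
After fixing the setting in Section~\ref{sec:setting}, we state in Section~\ref{sec:local} an inequality between the costs of any two bases. It comes from expanding each atom of one basis in the other, and has no remainder term. In Section~\ref{sec:prob} we state one concentration bound and deduce that, if each coefficient is nonzero with probability $p$, all bases of coherence at most $1-p-\delta$ are strict local minima, except with probability at most
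\[
\exp\big(K-Np\,\delta^2/107\big).
\]
This implies the main theorem of \cite{grsc10}, see Corollary~\ref{cor:GS}. The appendices contain the complete proofs. No result of the papers above is used; the tools are the inequalities of Jensen, Cauchy-Schwarz and Markov.

Several ingredients are borrowed. The row by row treatment of the cost, the quantity $\gamma$ and the lower bound \eqref{eq:firstmoment} come from \cite{grsc10}. The closest relative of our cost comparison is the sandwich inequality of \cite{wawuyu20}. Symmetrisation and contraction are classical \cite[Chapters 4 and 6]{leta91}, and we include short proofs of the cases we need. Rademacher averages have been used before to analyse local minima of a penalised dictionary learning cost \cite{grjeba15}.

\section{Setting}\label{sec:setting}

Let $\manifold$ be the set of $K\times K$ matrices whose columns, the atoms, have unit $\ell_2$-norm. We assume $K\geq2$, since for $K=1$ the set $\manifold$ is finite and every point is a strict local minimum. A \emph{basis} is an invertible element of $\manifold$. For a $K\times N$ matrix $X=(x_{kn})$ we write $x_n$ for its columns, $x^k$ for its rows, and $\|X\|_1=\sum_{k,n}|x_{kn}|$.

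\subsection{The Identification Problem}
The training signals are $Y=\dico_0X$, where $\dico_0=(\atom_1\ldots\atom_K)$ is a basis. The cost of a candidate $\other=(\psi_1\ldots\psi_K)\in\manifold$ is
\[
\Cost(\other|Y):=\inf\{\|X'\|_1:\ \other X'=Y\}.
\]
We call $\dico_0$ \emph{locally identifiable} if it is a local minimum of $\Cost(\cdot|Y)$ on $\manifold$. Every $\other$ close to $\dico_0$ is a basis, and for a basis the only admissible $X'$ is $\other^{-1}Y$. So we only need to compare bases, and it makes no difference whether we minimise over $\other$ or over pairs $(\other,X')$.

\subsection{Coherence}
We define the cross coherence of two bases, and the coherence of one, by
\begin{equation}\label{eq:nu}
\nu(\other,\dico_0):=\max_k\Big(\sum_{\ell\neq k}\ip{\psi_k}{\atom_\ell}^2\Big)^{1/2},
\qquad \mu_2(\dico_0):=\nu(\dico_0,\dico_0).
\end{equation}
The second quantity is the one used in \cite{grsc10}.

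\section{Local Minima}\label{sec:local}

\subsection{Basic Notations}
For real $s,\tau$ let
\[
h(s,\tau):=\begin{cases}|\tau|,& s=0,\\ \sign(s)\,\tau,& s\neq0.\end{cases}
\]
As a function of $\tau$, this is positively homogeneous, $1$-Lipschitz and zero at the origin. The coefficient matrix will enter only through the two numbers
\begin{equation}\label{eq:rhogamma}
\rho(X):=\min_k\ \min_{\|z\|_2=1,\ z_k=0}\ \sum_{n=1}^N h\big(x_{kn},\ip{z}{x_n}\big),
\qquad
\gamma(X):=\max_k\|x^k\|_1 .
\end{equation}
Thus $\rho(X)$ is the smallest rate at which the $\ell_1$-norm of a row grows when other rows are mixed into it.

\subsection{A Sufficient Condition}
The following theorem is proved in Appendix~\ref{app:local}.

\begin{Theorem}[Comparison of costs]\label{th:compare}
Let $\dico_0$ and $\other$ be bases, $X$ any $K\times N$ matrix and $Y=\dico_0X$. Let $z^k$ be the $k$-th row of $A:=\other^{-1}\dico_0$ with its $k$-th entry set to zero. Then
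\begin{equation}\label{eq:compare}
\Cost(\other|Y)-\Cost(\dico_0|Y)\ \geq\ \big(\rho(X)-\gamma(X)\,\nu(\other,\dico_0)\big)\sum_k\|z^k\|_2 .
\end{equation}
In particular, if $\gamma(X)\,\mu_2(\dico_0)<\rho(X)$, then $\dico_0$ is a strict local minimum of $\Cost(\cdot|Y)$.
\end{Theorem}

\section{Probabilistic Analysis}\label{sec:prob}

\subsection{The Bernoulli-Gaussian Model}
From now on $x_{kn}=\xi_{kn}g_{kn}$, where all the variables are independent, $g_{kn}$ is standard Gaussian, and $\xi_{kn}\in\{0,1\}$ equals one with probability $p\in(0,1)$. We put $c:=\E|g_{kn}|=\sqrt{2/\pi}$.

\subsection{Expected Values}
Clearly $\E\|x^k\|_1=Npc$. For any $z\in\R^K$, Jensen's inequality in the variables $\xi_{\ell n}$ gives
\begin{equation}\label{eq:firstmoment}
\E|\ip{z}{x_n}|\ \geq\ \E\Big|\sum_\ell z_\ell\,p\,g_{\ell n}\Big|=pc\,\|z\|_2 .
\end{equation}
If $z_k=0$, then $\ip{z}{x_n}$ is centred and independent of $x_{kn}$, so
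\begin{equation}\label{eq:mean}
\E\,h\big(x_{kn},\ip{z}{x_n}\big)=(1-p)\,\E|\ip{z}{x_n}|\ \geq\ (1-p)\,pc\,\|z\|_2 .
\end{equation}
The ratio of these two expected values explains the coherence threshold $1-p$. To pass to finite $N$ we need only the following bound, proved in Appendix~\ref{app:conc}.

\begin{Theorem}[Concentration]\label{th:conc}
Let $f:\R^K\times\R\to\R$ be measurable and $1$-Lipschitz in its second argument, with $f(\cdot,0)=0$. Set $F_n(z):=f(x_n,\ip{z}{x_n})$ and
\[
D(f):=\sup_{\|z\|_2\leq1}\ \sum_{n=1}^N\big(F_n(z)-\E F_n(z)\big).
\]
Then for $0<t\leq1/2$,
\[
\P\big(D(f)\geq Npt\big)\leq2^{K/2}\exp(-Npt^2/17).
\]
\end{Theorem}

\subsection{Required Number of Training Samples}
The next two statements are proved in Appendix~\ref{app:main}.

\begin{Theorem}\label{th:main}
Let $X$ follow the Bernoulli-Gaussian model and let $0<\delta\leq1-p$. Except with probability at most $\exp(K-Np\delta^2/107)$, we have
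\begin{equation}\label{eq:good}
(1-p-\delta)\,\gamma(X)<\rho(X),
\end{equation}
and consequently every basis $\dico_0$ with $\mu_2(\dico_0)\leq1-p-\delta$ is a strict local minimum of $\Cost(\cdot|\dico_0X)$.
\end{Theorem}

Hence $N\geq107(K+u)/(p\delta^2)$ samples bring the failure probability down to $e^{-u}$.

\begin{corollary}[Main theorem of \cite{grsc10}]\label{cor:GS}
Let $X$ follow the Bernoulli-Gaussian model, and let the basis $\dico_0$ and the number $0<\eps<1/5$ satisfy
\begin{equation}\label{eq:GScond}
\mu_2(\dico_0)\leq(1-p)(1-5\eps)-\sqrt{\frac\pi2\Big(\frac KN+\eps\Big)\Big(1+\frac\eps p\Big)}.
\end{equation}
Then $\dico_0$ is locally identifiable from $Y=\dico_0X$, except with probability at most
\begin{equation}\label{eq:GSprob}
4K\exp\left(\frac K2\log\Big(\frac{9K}{\eps^2p}\Big)-Np(1-p)\frac{\eps^2(1-2\eps)}2\right).
\end{equation}
\end{corollary}

The statement in \cite{grsc10} also assumes $N>\pi K/(2(1-p)^2)$ and $\mu_2(\dico_0)<1-p-\sqrt{\pi K/(2N)}$, which ensure that some $\eps$ satisfies \eqref{eq:GScond}, and takes the largest such $\eps$. The corollary covers every such $\eps$, and does not need the further assumption $p<4/5$ made there.

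\section{Discussion}\label{sec:discussion}

Two choices keep the proof short. We bound the diagonal of $\other^{-1}\dico_0$ directly instead of parametrising the constraint manifold. We also keep the zero and nonzero entries of a row together in one sum of i.i.d. Lipschitz functions, so that contraction reduces every deviation to the length of one random vector. We close with two by-products.

Since \eqref{eq:compare} is not an infinitesimal statement, it gives an explicit region of optimality. Under \eqref{eq:good}, the basis $\dico_0$ costs strictly less than every basis $\other$ with $\nu(\other,\dico_0)\leq1-p-\delta$, unless the two agree up to signs. For orthonormal $\dico_0$, this condition says that the angle between the lines through $\psi_k$ and $\atom_k$ is at most $\arcsin(1-p-\delta)$ for each $k$, whatever the dimension.

The same proof also reaches the sharp threshold of Wu and Yu \cite{wuyu18}. Their norm $\|z\|_{\rm BG}:=\E|\ip{z}{x_1}|/(pc)$ is invariant under sign changes of the coordinates, and dominates $\|z\|_2$ by \eqref{eq:firstmoment}. Use it in place of the $\ell_2$-norm in \eqref{eq:rhogamma} and \eqref{eq:compare}, and use its dual norm on $\{z_k=0\}$ in \eqref{eq:nu}. In Appendix~\ref{app:local}, the definition of the dual norm and sign invariance then replace the Cauchy-Schwarz inequality. In Appendix~\ref{app:main}, vectors with $\|z\|_{\rm BG}=1$ lie in the Euclidean unit ball, and the mean in \eqref{eq:mean} equals $(1-p)pc$ for them. So Theorem~\ref{th:main} holds, with the same constants, for this smaller coherence.

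The overcomplete and the noisy case remain outside the scope of the argument, which relies on the exact formula $\Cost(\other|Y)=\|\other^{-1}\dico_0X\|_1$.

\appendices

\section{Proof of Theorem~\ref{th:compare}}\label{app:local}

Write $\rho,\gamma,\nu$ for $\rho(X),\gamma(X),\nu(\other,\dico_0)$. The two costs are $\|AX\|_1$ and $\|X\|_1$.

\emph{Rows of $A$.} If $a$ is real and $\sigma=\pm1$ satisfies $\sigma a=|a|$, then
\[
|as+\tau|\geq|a|\,|s|+h(s,\sigma\tau)\qquad\text{for all real } s,\tau .
\]
Indeed, for $s=0$ this is an equality, and for $s\neq0$ the right hand side is $\sigma\sign(s)(as+\tau)$. We apply this to the entries $A_{kk}x_{kn}+\ip{z^k}{x_n}$ of $AX$, with a sign $\sigma_k$ for row $k$, and sum. The definition of $\rho$, applied to the vectors $\sigma_kz^k$, gives
\begin{equation}\label{eq:rows}
\|AX\|_1\geq\sum_k|A_{kk}|\,\|x^k\|_1+\rho\sum_k\|z^k\|_2 .
\end{equation}

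\emph{Columns of $A$.} Take the inner product of $\atom_\ell=\sum_kA_{k\ell}\psi_k$ with $\atom_\ell$. As all atoms have unit norm,
\[
1\leq|A_{\ell\ell}|+\sum_{k\neq\ell}|A_{k\ell}|\,|\ip{\psi_k}{\atom_\ell}| .
\]
Multiply by $\|x^\ell\|_1$, which is at most $\gamma$, and sum over $\ell$. The Cauchy-Schwarz inequality, for each fixed $k$, gives
\begin{equation}\label{eq:cols}
\|X\|_1\leq\sum_\ell|A_{\ell\ell}|\,\|x^\ell\|_1+\gamma\nu\sum_k\|z^k\|_2 .
\end{equation}
Subtracting \eqref{eq:cols} from \eqref{eq:rows} proves \eqref{eq:compare}.

If $\gamma\mu_2(\dico_0)<\rho$, then by continuity $\gamma\nu<\rho$ for all $\other$ near $\dico_0$. The right hand side of \eqref{eq:compare} is then positive unless $A$ is diagonal. In that case $\psi_k=\pm\atom_k$ for all $k$, which near $\dico_0$ means $\other=\dico_0$. \hfill$\Box$

\section{The Concentration Inequality}\label{app:conc}

\subsection{Contraction}
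The following lemma is the exponential case of the basic step in the contraction principle \cite[Theorem 4.12]{leta91}.

\begin{lemma}\label{le:contraction}
Let $b,\tau$ be bounded real functions on a nonempty set, let $\theta:\R\to\R$ be $1$-Lipschitz with $\theta(0)=0$, and let $\eta$ be a uniform random sign. Then for $\lambda>0$,
\[
\E\,e^{\lambda\sup(b+\eta\,\theta(\tau))}\leq\E\,e^{\lambda\sup(b+\eta\tau)} .
\]
\end{lemma}

\begin{Proof}
Let $m$ and $s$ be the maximum and the sum of the two numbers $\sup(b\pm\theta(\tau))$, and let $M$ and $S$ be those of $\sup(b\pm\tau)$. The assumptions on $\theta$ give
\[
m\leq\sup(b+|\tau|)=M,\qquad
s\leq\sup_{z,z'}\big(b(z)+b(z')+|\tau(z)-\tau(z')|\big)=S.
\]
The function $v\mapsto e^{\lambda v}+e^{\lambda(s-v)}$ increases for $v\geq s/2$, and $s/2\leq m\leq M$. Therefore
\[
e^{\lambda m}+e^{\lambda(s-m)}\leq e^{\lambda M}+e^{\lambda(s-M)}\leq e^{\lambda M}+e^{\lambda(S-M)},
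\]
which is twice the claimed inequality.
\end{Proof}

\subsection{Proof of Theorem~\ref{th:conc}}
Let $\lambda>0$, let $F_n'$ be defined from an independent copy $X'$ of $X$, and let $\eta_n$ be uniform signs, independent of each other and of $X,X'$. All suprema are over $\|z\|_2\leq1$. We have
\begin{align*}
\E\,e^{\lambda D(f)}
&\leq\E\exp\Big(\lambda\sup_z\sum_n\big(F_n(z)-F_n'(z)\big)\Big)
=\E\exp\Big(\lambda\sup_z\sum_n\eta_n\big(F_n(z)-F_n'(z)\big)\Big)\\
&\leq\E\exp\Big(2\lambda\sup_z\sum_n\eta_nF_n(z)\Big)
\leq\E\exp\Big(2\lambda\Big\|\sum_n\eta_nx_n\Big\|_2\Big).
\end{align*}
The first step is Jensen's inequality. The second holds because exchanging $x_n$ and $x_n'$ preserves the joint law. For the third, split the supremum in two and use the Cauchy-Schwarz inequality. For the last, fix $X$ and apply Lemma~\ref{le:contraction} to $\eta_1,\ldots,\eta_N$ in turn, with the other signs fixed and $\theta=f(x_n,\cdot)$. This replaces each $F_n(z)$ by $\ip{z}{x_n}$.

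Given the signs and the indicators, the entries of $\sum_n\eta_nx_n$ are independent centred Gaussians with variances $N_k:=\sum_n\xi_{kn}$. So this vector has the law of $(\sqrt{N_k}\,G_k)_k$, where $G$ is a standard Gaussian vector independent of the $N_k$. With the weights $w_k:=G_k^2/\|G\|_2^2$, which sum to one,
\[
2\lambda\Big(\sum_kN_kG_k^2\Big)^{1/2}
=2\lambda\|G\|_2\Big(\sum_kw_kN_k\Big)^{1/2}
\leq\frac{\|G\|_2^2}{4}+4\lambda^2\sum_kw_kN_k .
\]
By convexity, $\exp(4\lambda^2\sum_kw_kN_k)\leq\sum_kw_ke^{4\lambda^2N_k}$. Each $N_k$ is binomial with parameters $N$ and $p$, hence
\[
\E\,e^{\lambda D(f)}\leq\E\,e^{\|G\|_2^2/4}\cdot\big(1-p+pe^{4\lambda^2}\big)^N
\leq2^{K/2}\exp\big(Np(e^{4\lambda^2}-1)\big).
\]
Take $\lambda=t/8$ and put $r:=t^2/16\leq1/64$. Markov's inequality gives
\[
\P\big(D(f)\geq Npt\big)\leq2^{K/2}\exp\big(Np(e^r-1-2r)\big),
\]
and $e^r-1-2r\leq-r(1-r)\leq-t^2/17$. \hfill$\Box$

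\section{Proof of Main Theorem}\label{app:main}

\subsection{Proof of Theorem~\ref{th:main}}
Apply Theorem~\ref{th:conc} with $t=c\delta/2$ to the $K+1$ functions
\[
f_0(x,\tau):=|\tau|,\qquad f_k(x,\tau):=-h(x(k),\tau),\quad1\leq k\leq K,
\]
where $x(k)$ is the $k$-th entry of $x$. Since $t^2/17=\delta^2/(34\pi)\geq\delta^2/107$, all the $D(f_k)$ are smaller than $Npt$, except with probability at most
\[
(K+1)\,2^{K/2}\exp(-Np\delta^2/107)\leq\exp(K-Np\delta^2/107).
\]
Here we used $K\geq2$. On this event, letting $z$ run through the coordinate vectors in $D(f_0)$ gives
\[
\gamma(X)<Npc\,(1+\delta/2),
\]
while \eqref{eq:mean} and the bounds on $D(f_1),\ldots,D(f_K)$ give
\[
\rho(X)>Npc\,(1-p-\delta/2).
\]
Since $(1-p-\delta)(1+\delta/2)\leq1-p-\delta/2$, we obtain \eqref{eq:good}. Theorem~\ref{th:compare} then gives the second assertion. \hfill$\Box$

\subsection{Proof of Corollary~\ref{cor:GS}}
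Put $\delta:=1-p-\mu_2(\dico_0)$, so that $\delta\leq1-p$. From \eqref{eq:GScond}, $\eps<1/5$ and $5\pi/2>2.8^2$ we get
\[
\delta\geq5(1-p)\eps+\sqrt{\pi\eps/2}\geq5(1-p)\eps+2.8\,\eps>0 .
\]
The inequality $(a+b)^2\geq4ab$ yields $\delta^2\geq56(1-p)\eps^2$, and therefore
\[
\frac{\delta^2}{107}\geq(1-p)\frac{\eps^2(1-2\eps)}{2}.
\]
Moreover $K\leq\frac K2\log(9K/(\eps^2p))$, because $9K/(\eps^2p)>e^2$. So the failure probability in Theorem~\ref{th:main} is at most \eqref{eq:GSprob}. \hfill$\Box$

\end{document}
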